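# The Universal Logarithm of Bosonic Non-Gaussianity in Luttinger Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-Gaussianity of a one-dimensional superfluid, measured by the quantum relative entropy (QRE), contains a term $b\ln L$ below its extensive part. The coefficient $b$ has been known only from a weak-coupling expansion with numerical input. We prove that on an open chain $b=\frac12[1-(2K)^{-1}]^2$ for every Luttinger parameter $K>1/2$, provided the one-body correlations have the Luttinger-liquid form with explicitly bounded corrections. For hard-core bosons at half filling we verify these bounds from the microscopic Hamiltonian, which gives $b=1/8$ with no assumption. The result follows from a formula for the Gaussian entropy of an arbitrary block, analogous to the Calabrese–Cardy formula for entanglement. Within Luttinger-liquid theory, it fixes the limit $9/32$ at the superfluid–Mott boundary and the height of the QRE signal at the Mott–Haldane transition.

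---

*Introduction.*— Gaussian states form the classically tractable sector of continuous-variable quantum information [1]. The distance from this sector is a resource, quantified by the relative entropy to the nearest Gaussian state [2]. In critical matter, the universal content of a resource usually lies in its size dependence. Entanglement has a logarithm set by the central charge [3], and the magic Rényi entropy has a constant set by a boundary entropy [4].

Stornati, Sierant and Tirrito recently showed that the size dependence of the QRE detects the transitions of the extended Bose–Hubbard chain [5]. In the superfluid they found a logarithm with coefficient $b=\frac12-\frac1{2K}+O(K^{-2})$, using a scaling ansatz for the natural occupations and a numerically determined shift of the mode index. They also observed that their numerical values lie close to $\frac12[1-(2K)^{-1}]^2$. At the Mott–Haldane transition they found a peak in the estimator of $b$, whose height they described by a fit. This leaves a question open:

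*Does the Luttinger parameter alone fix the logarithm, at any interaction strength?*

We show that it does, and that the expression suggested in Ref. [5] is exact. The difficulty is that all $L$ natural occupations contribute, while the logarithm is a vanishing fraction of their total entropy. We control the full sum by comparing the correlation matrix with a matrix whose determinant is an explicit product.

*The model.*— We consider $N$ bosons on an open chain,

$$
H=-J\sum_{i=1}^{L-1}(b_i^\dagger b_{i+1}+\mathrm{H.c.})+\frac U2\sum_{i=1}^{L}n_i(n_i-1)+V\sum_{i=1}^{L-1}n_in_{i+1}. \tag{1}
$$

At unit filling, the superfluid is a Luttinger liquid with $K>2$, and the Mott–Haldane critical line is one with $1<K<2$ [6]. Hard-core bosons ($U\to\infty$, $V=0$) at half filling have $K=1$. We write

$$
\eta=\frac1{2K}\in(0,1),\qquad s=\frac{1-\eta}2 .
$$

*Non-Gaussianity from one-body correlations.*— Let $C_{ij}=\langle b_i^\dagger b_j\rangle$, a real positive semidefinite matrix. Let $C_I$ be its restriction to a block $I=\{i_1,\dots,i_2\}$ of $\ell$ sites. At fixed $N$, the QRE of the block is [2,5]

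$$
\mathcal Q(\rho_I)=\operatorname{Tr}g(C_I)-S(\rho_I),\qquad g(x)=(x+1)\ln(x+1)-x\ln x. \tag{2}
$$

The ground state is pure, so the whole chain has $\mathcal Q(L)=\operatorname{Tr}g(C)$. Reference [5] extracts the logarithm with

$$
\beta_Q(L)=\frac{3\mathcal Q(L/2)-2\mathcal Q(L/4)-\mathcal Q(L)}{\ln2}.
$$

Our starting point is the identity

$$
\operatorname{Tr}g(C_I)=\ell+\int_0^1dt\,\ln\det(C_I+t). \tag{3}
$$

*Luttinger-liquid correlations.*— Set $\Lambda=L+1$, $[x]=\frac{2\Lambda}\pi\sin\frac{\pi x}{2\Lambda}$ and $u(x)=[x]^2$. Then $u(x)-u(y)=[x-y][x+y]$ and $u'(x)=[2x]$. Bosonization with open ends gives $C_{ij}\propto\mathcal L_{ij}^{-\eta}$ at long distances [7], where

$$
\mathcal L_{ij}=\frac{|u(i)-u(j)|}{\sqrt{u'(i)u'(j)}}. \tag{4}
$$

We therefore write

$$
C_{ij}=\bar C_{i-j}X_{ij}+R_{ij},\qquad X_{ij}=\Big(\frac{|i-j|}{\mathcal L_{ij}}\Big)^{\eta},\qquad X_{ii}=1. \tag{5}
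$$

Here $\bar C_r=\bar C_{-r}$ is the correlator of the infinite chain, with its full lattice-scale structure, and $R$ is the remainder.

Define $D_i=\min(i,\Lambda-i)$ and $r_{ij}=1+|i-j|$. For a given pair $(i,j)$, put $D=\min(D_i,D_j)$, $m_i=\min(r_{ij},D_i)$ and $m_j=\min(r_{ij},D_j)$. The following conditions involve some $\epsilon>0$, however small. The symbol $\lesssim$ hides constants independent of $L$.

**(L1) Bulk.** $\bar C_r=\mathcal A|r|^{-\eta}+O(|r|^{-\eta-\epsilon})$ with $\mathcal A>0$. The momentum distribution $n(k)$, whose Fourier coefficients are $\bar C_r$, lies between two positive multiples of $|k|^{-2s}$ for $0<|k|\le\pi$. Away from $k=0$, $n'$ is absolutely continuous on the Brillouin circle, with $|n'(k)|\lesssim|k|^{-1-2s}$ and $\int_{\kappa\le|k|\le\pi}|n''|\,dk\lesssim\kappa^{-1-2s}$.

**(L2) Remainder.** Let $\Delta_h$ and $\Delta'_{h'}$ be differences in $i$ and $j$, with steps $|h|\le m_i/4$ and $|h'|\le m_j/4$. For $\mu,\nu\in\{0,1\}$,

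$$
|\Delta_h^\mu\Delta_{h'}'^{\,\nu}R_{ij}|\lesssim r_{ij}^{-\eta}\,D^{-\epsilon}\min\Big(1,\frac{r_{ij}}D\Big)^{1/2}\Big|\frac h{m_i}\Big|^{\mu/2}\Big|\frac{h'}{m_j}\Big|^{\nu/2}.
$$

**(L3) Local sums.** Every sum of $R_{i,i+r}$ over consecutive $i$ is $O((1+|r|)^{1-\eta-\epsilon})$.

**(L4) Boundary limit.** As $L\to\infty$, the quantities $R_{ij}$, $R_{\Lambda-i,\Lambda-j}$ and $\sum_iR_{i,i+r}$ converge for fixed $i,j,r$.

By power counting, these conditions accommodate the corrections expected in a Luttinger liquid. Friedel terms of relative size $D^{-K}$ [7] are allowed for $K>1/2$ when they oscillate, and for $K>1$ at integer filling. Irrelevant umklapp terms, a displacement of the boundary, and an $O(1/L)$ shift of the density are also allowed. For Eq. (1) at finite $U$, (L1)–(L4) are an assumption, which we do not prove.

*The logarithmic law.*— Our main result is the following.

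**Theorem 1.** *Assume* (L1)–(L3) *with $0<\eta<1$, and let $q_\infty=\int_{-\pi}^\pi\frac{dk}{2\pi}\,g(n(k))$. Uniformly in $L$ and in all blocks with $\ell\ge2$,*

$$
\operatorname{Tr}g(C_I)=\ell q_\infty+\frac{(1-\eta)^2}4\ln\mathcal L_{i_1i_2}+O(1). \tag{6}
$$

*If* (L4) *also holds, there is a constant $c_0$ such that*

$$
\mathcal Q(L)=Lq_\infty+b\ln L+c_0+o(1),\qquad b=\frac12\Big(1-\frac1{2K}\Big)^2. \tag{7}
$$

*In particular, $\beta_Q(L)\to b$.*

The coefficient in Eq. (7) is twice that in Eq. (6) because $\mathcal L_{1L}\propto L^2$. The proof, given in the Appendix, has three steps:

1. The remainder $R$ changes $\ln\det(C_I+t)$ by a bounded amount.
2. The lattice-scale part of $\bar C_r$ affects only the extensive and bounded terms.
3. For each $\eta$, one particular choice of lattice-scale structure has an exactly computable determinant.

Equation (7) agrees with the spectrum of the continuum kernel $\mathcal L_{xy}^{-\eta}$. A classical Gegenbauer expansion [8], used for the Tonks–Girardeau gas in Ref. [9], gives eigenvalues proportional to $\Gamma(\nu+\eta)/\nu!\simeq(\nu+\eta/2)^{\eta-1}$. The offset $\eta/2$ is the shift found numerically in Ref. [5]. This observation covers only the lowest modes, and our proof does not use it.

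*Hard-core limit.*— At $K=1$ the assumption can be removed.

**Theorem 2.** *The ground state of hard-core bosons with $V=0$, $L$ even and $N=L/2$ satisfies* (L1)–(L4) *with $\eta=1/2$. Hence Eq.* (6) *holds with coefficient $1/16$, and*

$$
\mathcal Q(L)=Lq_\infty+\tfrac18\ln L+c_0+o(1). \tag{8}
$$

The weak-coupling expression $\frac12-\frac1{2K}$ vanishes at $K=1$. The entire logarithm in Eq. (8) thus comes from the term beyond that order.

*Insulating transitions.*— Wherever (L1)–(L4) describe the unit-filling chain, Theorem 1 turns $\beta_Q$ into a measurement of the Luttinger parameter, $K=1/[2(1-\sqrt{2b})]$. As the Mott insulator is approached from the superfluid, $K\to2$ and $b\to9/32$. The reference value of Ref. [5] is therefore the exact limit. The Berezinskii–Kosterlitz–Thouless point itself has multiplicative logarithms and lies outside (L1).

At the Mott–Haldane transition, Ref. [5] fits $\beta_Q=L^k\Phi[(V-V_Q)L^y]$ with $k\simeq-0.05$. By Eq. (7), $\beta_Q$ has a finite, nonzero limit at the critical coupling. Asymptotically, then, $k=0$ and $\Phi(0)=b$. The value $K\simeq1.4$ reported at $U=4J$ [5] gives $\Phi(0)\simeq0.21$.

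*Subsystems.*— A short block deep in the bulk has $\mathcal L_{i_1i_2}\simeq\ell$, and a short block touching an end has $\mathcal L_{i_1i_2}\propto\ell^{3/2}$. Combining Eq. (6) with the conformal entanglement entropy [3] gives

$$
\mathcal Q(\rho_I)=\ell q_\infty+O(1)+\ln\ell\times
\begin{cases}\frac14(1-\eta)^2-\frac13,&\text{bulk block},\\[3pt] \frac38(1-\eta)^2-\frac16,&\text{end block}.\end{cases} \tag{9}
$$

In the bulk $C_I$ is Toeplitz, and $\frac14(1-\eta)^2$ is the Fisher–Hartwig exponent [10]. The end block and the full chain are not Toeplitz problems.

*Conclusion and outlook.*— The logarithm in the QRE of an open Luttinger liquid depends only on $K$, and a single formula covers the whole chain and all of its blocks. The statement is unconditional for half-filled hard-core bosons. For other interactions it rests on explicit bounds for the one-body correlations.

Proving those bounds at finite $U$ remains open. So do the shape of the Mott–Haldane peak and the QRE at the Ising transition into the density wave, where the one-body correlations are not of the form (5).

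---

**References**

[1] C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).

[2] M. G. Genoni, M. G. A. Paris, and K. Banaszek, Phys. Rev. A **78**, 060303(R) (2008); P. Marian and T. A. Marian, Phys. Rev. A **88**, 012322 (2013).

[3] P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).

[4] R. Matsuda, M. Hoshino, M. Oshikawa, and Y. Ashida, arXiv:2607.05343.

[5] P. Stornati, P. Sierant, and E. Tirrito, *Bosonic Magic Resources at Quantum Criticality*, arXiv:2611.33306.

[6] E. Berg, E. G. Dalla Torre, T. Giamarchi, and E. Altman, Phys. Rev. B **77**, 245119 (2008).

[7] M. A. Cazalilla, Europhys. Lett. **59**, 793 (2002); T. Hikihara and A. Furusaki, Phys. Rev. B **58**, R583 (1998).

[8] G. Pólya and G. Szegő, J. Reine Angew. Math. **165**, 4 (1931).

[9] P. J. Forrester, N. E. Frankel, and T. M. Garoni, J. Math. Phys. **44**, 4157 (2003).

[10] H. Widom, Amer. J. Math. **95**, 333 (1973).

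[11] R. A. Horn, Proc. Amer. Math. Soc. **18**, 782 (1967); C. H. FitzGerald, *ibid.* **18**, 788 (1967).

[12] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge, 1952), Theorem 381.

[13] J. R. M. Hosking, Biometrika **68**, 165 (1981).

[14] C. Krattenthaler, Sém. Lothar. Combin. **42**, B42q (1999), Lemma 3.

[15] R. Hunt, B. Muckenhoupt, and R. Wheeden, Trans. Amer. Math. Soc. **176**, 227 (1973).

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 9.

[17] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).

[18] B. M. McCoy, Phys. Rev. **173**, 531 (1968); A. A. Ovchinnikov, arXiv:math-ph/0205045.

---

## Universality of the determinant

Constants below are uniform in $L$, $I$ and $t\in[0,1]$. Decreasing $\epsilon$ if necessary, we take $\epsilon<\min(2s,\frac12)$. We write $\langle f\rangle=\int_{-\pi}^\pi f\,dk/2\pi$, and $d_i=\min(i-i_1+1,\,i_2-i+1)\le D_i$ for the distance to the ends of the block.

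### The conformal factor

For $i\ne j$,

$$
X_{ij}=\Big(\frac{i-j}{[i-j]}\Big)^{\eta}\Big(1-\frac{[i-j]^2}{[i+j]^2}\Big)^{\eta/2}.
$$

Hence $X_{i,i+r}$ is unimodal in $i$. Since $[i+j]\ge\frac2\pi(D_i+D_j)$, we also have $1-X_{ij}\lesssim(i-j)^2/D_i^2$.

The matrix $X$ is positive semidefinite. This is an instance of the infinite divisibility of Loewner kernels of univalent maps [11], and we give a direct proof. Put $v_i=-\cos(\pi i/\Lambda)$ and $\varphi_i=\arcsin(\tau v_i)$ for $0<\tau\le1$. Define

$$
P^\tau_{ij}=\frac{\varphi_i-\varphi_j}{\tau(v_i-v_j)},
$$

with the derivative on the diagonal. Then $X_{ij}=(P^1_{ij})^\eta/(P^1_{ii}P^1_{jj})^{\eta/2}$, and $P^\tau_{ij}\to1$ as $\tau\to0$. Moreover,

$$
\tau\partial_\tau\ln P^\tau_{ij}=\frac{\sin(\varphi_i-\varphi_j)}{(\varphi_i-\varphi_j)\cos\varphi_i\cos\varphi_j}-1 .
$$

The first term is a positive semidefinite matrix. So $(P^1_{ij}/P^\tau_{ij})^\eta$ is a positive constant times the entrywise exponential of such a matrix, and is positive semidefinite by the Schur product theorem. Letting $\tau\to0$ proves the claim.

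There are therefore real unit vectors $\xi_i$ with

$$
X_{ij}=\langle\xi_i,\xi_j\rangle,\qquad\|\xi_i-\xi_j\|\lesssim|i-j|/D_i. \tag{A1}
$$

For an even function $f(k)$ with Fourier coefficients $\hat f_r$, define on $I$

$$
A[f]_{ij}=\hat f_{i-j}X_{ij}.
$$

Equivalently, $A[f]=\Xi^\dagger f\,\Xi$. Here $\Xi e_i=e_i\otimes\xi_i$ is an isometry into vector-valued sequences on $\mathbb Z$, and $f$ acts by multiplication in momentum space. In particular $A[f]\ge\inf f$, and $C_I+t=A[n+t]+R_I$. We call $f$ *regular* if it satisfies (L1) in place of $n$.

### The inverse matrix

**Lemma 1.** *Let $f$ be regular, and let $G_r$ be the Fourier coefficients of $1/f$. Then $|G_r|\lesssim(1+|r|)^{-1-2s}$. The matrix $W=A[1/f]-A[f]^{-1}$ is positive semidefinite, and $|W_{ij}|\lesssim(d_id_j)^{\eta/2-1}$.*

*Proof.* By (L1), $|(1/f)'|\lesssim|k|^{2s-1}$ and $\int_{|k|\ge\kappa}|(1/f)''|\lesssim\kappa^{2s-1}$. Integrate by parts once on the whole circle and once more on $|k|\ge1/|r|$. This bounds $G_r$.

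The Cauchy–Schwarz inequality gives

$$
|\langle y,v\rangle|^2=|\langle\Xi y,\Xi v\rangle|^2\le\langle y,A[1/f]y\rangle\langle v,A[f]v\rangle
$$

for all $y,v$, so $W\ge0$. It remains to bound the diagonal of $W$.

For any $v$, $(A[f]^{-1})_{jj}\ge2v_j-\langle v,A[f]v\rangle$. Hence

$$
W_{jj}\le\langle\zeta,f\zeta\rangle,\qquad\zeta=\Xi v-f^{-1}(e_j\otimes\xi_j).
$$

Choose $v_i=G_{i-j}$ on $I$. Then $\zeta_i=G_{i-j}(\xi_i-\xi_j)$ inside $I$, and $\zeta_i=-G_{i-j}\xi_j$ outside. By Eq. (A1),

$$
\|\zeta_{j+r}\|\lesssim z_r:=(1+|r|)^{-1-2s}\min(1,|r|/d_j).
$$

The discrete Hardy–Littlewood–Sobolev inequality [12], with exponent $2/(2-\eta)=2/(1+2s)$, now gives

$$
W_{jj}\lesssim\sum_{r,r'}\frac{z_rz_{r'}}{(1+|r-r'|)^\eta}\lesssim\|z\|^2_{2/(1+2s)}\lesssim d_j^{-1-2s}=d_j^{\eta-2}.
$$

Finally, $|W_{ij}|^2\le W_{ii}W_{jj}$. ∎

We repeatedly divide $I\times I$ into dyadic cells $d_i\approx p$, $d_j\approx p'$, $r_{ij}\approx\rho$, where $p,p',\rho$ are powers of two. By symmetry we take $p\le p'$. Since $d_j\le d_i+r_{ij}$, there are two kinds of cell:

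- A *near* cell has $\rho\le p$ and $p'\approx p$. It contains $O(p\rho)$ pairs.
- A *far* cell has $\rho>p$ and $p'\lesssim\rho$. It contains $O(pp')$ pairs.

As a first application,

$$
\sum_{i,j\in I}(d_id_j)^{\eta/2-1}r_{ij}^{-\eta}\min(d_i,d_j,r_{ij})^{-\epsilon}\lesssim1. \tag{A2}
$$

Indeed, a near cell contributes $O((\rho/p)^{2s}\rho^{-\epsilon})$ and a far cell $O((pp'/\rho^2)^{\eta/2}p^{-\epsilon})$. Both are summable over all dyadic values.

### Changing the momentum distribution

**Lemma 2.** *If $f_0$ and $f_1$ are regular with the same amplitude $\mathcal A$, then*

$$
\ln\det A[f_1]-\ln\det A[f_0]=\ell\,\langle\ln(f_1/f_0)\rangle+O(1).
$$

*Proof.* Let $\delta=f_1-f_0$, so that $|\hat\delta_r|\lesssim(1+|r|)^{-\eta-\epsilon}$. The functions $f_\tau=f_0+\tau\delta$ are regular uniformly in $\tau\in[0,1]$. With $G$ and $W$ taken for $f_\tau$,

$$
\partial_\tau\ln\det A[f_\tau]=\sum_{i,j\in I}G_{i-j}\hat\delta_{i-j}X_{ij}^2-\operatorname{Tr}(WA[\delta]).
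$$

The last term is bounded by Lemma 1 and Eq. (A2).

In the first term, replace $X_{ij}^2$ by 1 and extend the sum over $j$ to $\mathbb Z$. This changes row $i$ by at most a constant times

$$
\sum_{r\ne0}|r|^{-2-\epsilon}\min(1,r^2/d_i^2)\lesssim d_i^{-1-\epsilon},
$$

which is summable over $i$. Each extended row equals $\langle\delta/f_\tau\rangle$. Integrating over $\tau$ gives the result. ∎

### Removing the remainder

**Lemma 3.** *Let $f$ be regular and let $R$ satisfy* (L2) *and* (L3)*. There is a constant $d_0$ such that, whenever $D_i\ge d_0$ throughout $I$,*

$$
\ln\det(A[f]+R_I)=\ln\det A[f]+O(1).
$$

*Proof.* Put $Y=A[f]^{-1/2}R_IA[f]^{-1/2}$. For any $d_0\ge1$ we show that

$$
|\operatorname{Tr}Y|\lesssim1,\qquad\|Y\|_{\rm HS}\lesssim d_0^{-\epsilon/2}. \tag{A3}
$$

For large $d_0$ we then have $\|Y\|_{\rm HS}\le\frac12$, and $|\ln\det(1+Y)-\operatorname{Tr}Y|\le\|Y\|_{\rm HS}^2$ proves the lemma.

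The trace is

$$
\operatorname{Tr}Y=\sum_rG_r\sum_iX_{i,i+r}R_{i,i+r}-\operatorname{Tr}(WR_I).
$$

The last term is bounded by Lemma 1, (L2) and Eq. (A2). The factor $X_{i,i+r}$ is unimodal and at most 1, so summation by parts and (L3) bound the inner sum by $O((1+|r|)^{1-\eta-\epsilon})$. The sum over $r$ then converges like $\sum|r|^{-1-\epsilon}$.

For the Hilbert–Schmidt norm, take a smooth dyadic partition of unity $\chi_p$, with $\chi_p$ supported in $[p/2,2p]$. Split $R_I$ into pieces

$$
R'_{ij}=R_{ij}\,\chi_p(d_i)\,\chi_{p'}(d_j)\,\chi_\rho(r_{ij}),
$$

and let $Y'$ be the corresponding piece of $Y$. Set $\Psi_{ij}=R'_{ij}\,\xi_i\otimes\xi_j$, extended by zero to $\mathbb Z^2$. Since $A[f]^{-1}\le A[1/f]$ and $1/f\lesssim|k|^{2s}$,

$$
\|Y'\|_{\rm HS}^2\lesssim\iint dk\,dk'\,|k|^{2s}|k'|^{2s}\,\|\hat\Psi(k,k')\|^2 .
$$

Let $m=\min(p,\rho)$ and $m'=\min(p',\rho)$. For $|k|\le\pi$,

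$$
|k|^{2s}\lesssim m^{-2s}+\sum_{1\le h\le m/32}h^{-1-2s}|e^{ikh}-1|^2,
$$

as one sees by keeping the terms with $h\approx1/|k|$. The same holds for $k'$ with $m'$.

Steps $h\le m/32$ and $h'\le m'/32$ neither leave $I$ nor cross the diagonal near the support of $\Psi$. The cutoffs and the vectors $\xi$ vary on scales at least $m$ and $m'$. So (L2) and the product rule give

$$
\|\Delta_h^\mu\Delta_{h'}'^{\,\nu}\Psi\|\lesssim\sigma\Big(\frac hm\Big)^{\mu/2}\Big(\frac{h'}{m'}\Big)^{\nu/2},\qquad\sigma^2=\rho^{-2\eta}(pd_0)^{-\epsilon}\min\Big(1,\frac\rho p\Big).
$$

Because $2s<1$, we have $\sum_{h\le m}h^{-1-2s}(h/m)\lesssim m^{-2s}$. Parseval's identity then yields

$$
\|Y'\|^2_{\rm HS}\lesssim(mm')^{-2s}\,\sigma^2\times(\text{number of pairs in the cell}).
$$

Using $2s+\eta=1$, this is $O((pd_0)^{-\epsilon})$ for a near cell and $O((pp'/\rho^2)^\eta(pd_0)^{-\epsilon})$ for a far cell. Each $p$ has $O(\ln2p)$ near cells. The square roots therefore sum to $O(d_0^{-\epsilon/2})$. ∎

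### A criterion for the remainder

**Lemma 4.** *Suppose that* (L1) *holds, that $|\bar C_{r+1}-\bar C_r|\lesssim(1+r)^{-1-\eta}$ for $r\ge0$, and that for $i\le j$*

$$
C_{ij}=\bar C_{j-i}X_{ij}\exp(Z_j-Z_i+w_i+w_j+e_{ij}), \tag{A4}
$$

*where $|Z_i|\lesssim D_i^{-1}$, $|w_i|\lesssim D_i^{-2}$ and $|e_{ij}|\lesssim(D_iD_j)^{-1}$. Then* (L2) *and* (L3) *hold. If the entries of $C$ converge near both ends,* (L4) *holds as well.*

*Proof.* For $i\le j$, expanding the exponential gives

$$
R_{ij}=\bar C_{j-i}X_{ij}\,(a_i+a'_j+e'_{ij}),
$$

with $|a_i|,|a'_i|\lesssim D_i^{-1}$ and $|e'_{ij}|\lesssim(D_iD_j)^{-1}$. The steps in (L2) do not cross the diagonal.

Consider the term with $a_i$. A difference in $j$ gains a factor $|h'|/m_j$, by Eq. (A1) and the bound on $\bar C_{r+1}-\bar C_r$. A difference in $i$ is handled by the triangle inequality, because

$$
D_i^{-1}\le D^{-\epsilon}\min(1,r_{ij}/D)^{1/2}\,m_i^{-1/2}.
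$$

The term with $a'_j$ is symmetric. For the term with $e'_{ij}$, use the triangle inequality in both indices together with $D_j^{-1}\le m_j^{-1/2}$. This proves (L2).

Next, for $r\ge0$,

$$
R_{i,i+r}=\bar C_rX_{i,i+r}(Z_{i+r}-Z_i)+O\big(|\bar C_r|(D_i^{-2}+D_{i+r}^{-2})\big).
$$

Sums of $Z_{i+r}-Z_i$ over consecutive $i$ telescope to $O(\ln(2+r))$. Summation by parts against $X_{i,i+r}$ gives (L3).

For fixed $r$, the same argument bounds the part of the sum with $D_i\ge M$ by $O(1/M)$. This gives (L4). ∎

## An exactly solvable reference matrix

### Definition

Define an even function on the integers by

$$
F(0)=1,\qquad\frac{F(r+1)}{F(r)}=\frac{[r+s]}{[r+1-s]},
$$

and set

$$
B_{ij}=\frac{F(i-j)\,F(i+j)}{\sqrt{F(2i)F(2j)}}. \tag{A5}
$$

As $L\to\infty$,

$$
F(r)\to\gamma_r=\frac{\Gamma(1-s)\Gamma(r+s)}{\Gamma(s)\Gamma(r+1-s)}=\frac{\Gamma(1-s)}{\Gamma(s)}\,r^{-\eta}\big(1+O(r^{-2})\big).
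$$

This is the correlation function of fractionally differenced noise [13]. Its Fourier transform is the regular function

$$
f_B(k)=\frac{\Gamma(1-s)^2}{\Gamma(1-2s)}\,|2\sin(k/2)|^{-2s}.
$$

On $[0,\Lambda]$, the function $\phi(x)=\ln([x]/x)$ has $\phi'''=O(L^{-3})$. Hence

$$
\phi(r+s)-\phi(r+1-s)=-\eta\,[\phi(r+1)-\phi(r)]+O(L^{-3}).
$$

Summing gives $F(r)=\gamma_r\,(r/[r])^\eta e^{O(L^{-2})}$ for $0\le r\le\Lambda$. The recursion also implies $F(2\Lambda-r)=F(r)$. Therefore

$$
F(r)=\frac{\Gamma(1-s)}{\Gamma(s)}\,[r]^{-\eta}e^{O([r]^{-2})}\qquad(0<r<2\Lambda).
$$

Use the first estimate for $F(i-j)$ and the second for the other three factors in Eq. (A5). Then $B$ has the form (A4), with $\bar C=\gamma$ and $Z=0$. Its entries converge near both ends, so $B$ satisfies (L1)–(L4).

### Exact determinant

The evaluation is of the type covered by Krattenthaler's lemma [14], and we derive it directly. For $M_{ij}=F(i-j)F(i+j)$, the recursion gives

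$$
M_{ij}=M_{ii_1}\,\varrho_j(u(i)),\qquad\varrho_j(z)=\prod_{k=i_1}^{j-1}\frac{u(k+s)-z}{u(k+1-s)-z}.
$$

The functions $\varrho_{i_1},\dots,\varrho_j$ span the rational functions that are bounded at infinity and have at most simple poles at $u(k+1-s)$, $i_1\le k<j$. Only $\varrho_j$ has a pole at $u(j-s)$. The function

$$
\tilde\varrho_j(z)=\prod_{k=i_1}^{j-1}\frac{u(k+s)-u(j-s)}{u(k)-u(j-s)}\cdot\frac{u(k)-z}{u(k+1-s)-z}
$$

lies in this span and has the same residue there as $\varrho_j$. It therefore equals $\varrho_j$ plus a combination of the earlier functions.

Since $\tilde\varrho_j$ vanishes at $u(i_1),\dots,u(j-1)$, column operations make $M_I$ triangular. The diagonal entries are $M_{jj}\,\tilde\varrho_j(u(j))/\varrho_j(u(j))$. As $M_{jj}=F(2j)$, we obtain

$$
\det B_I=\prod_{i_1\le k<j\le i_2}\frac{\big(u(j-s)-u(k+s)\big)\big(u(j)-u(k)\big)}{\big(u(j-s)-u(k)\big)\big(u(j)-u(k+s)\big)}. \tag{A6}
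$$

### Asymptotics

Write

$$
\partial_x\partial_y\ln|u(x)-u(y)|=\frac1{(x-y)^2}+\Omega(x,y),\qquad\Omega=\frac1{[x-y]^2}-\frac1{(x-y)^2}-\frac1{[x+y]^2}.
$$

On $[1,L]^2$ and for $\mu,\nu\in\{0,1\}$,

$$
|\partial_x^\mu\partial_y^\nu\Omega|\lesssim(D_x+D_y)^{-2-\mu-\nu},\qquad\iint_{[i,j]^2}\Omega=2\ln\frac{j-i}{\mathcal L_{ij}}. \tag{A7}
$$

The logarithm of each factor in Eq. (A6) is

$$
-\int_{j-s}^jdx\int_k^{k+s}dy\,\big[(x-y)^{-2}+\Omega\big].
$$

The first term gives $-\omega_{j-k}$, where $\omega_r=-\ln[r(r-2s)/(r-s)^2]=s^2/r^2+O(r^{-3})$. The product formula for the gamma function shows that $\sum_{r\ge1}\omega_r=-\langle\ln f_B\rangle$. These terms therefore add up to

$$
\ell\langle\ln f_B\rangle+\sum_{r\ge1}\min(r,\ell)\,\omega_r=\ell\langle\ln f_B\rangle+s^2\ln\ell+O(1).
$$

The integral of $\Omega$ equals $s^2$ times its integral over $[j-1,j]\times[k,k+1]$, up to an error $O((D_j+D_k)^{-3})$. These errors are summable. The unit squares cover half of $[i_1,i_2]^2$, apart from diagonal pieces of summable size $O(D_j^{-2})$. By Eq. (A7), the $\Omega$ terms add up to $s^2\ln[\mathcal L_{i_1i_2}/(\ell-1)]+O(1)$. Hence, for every block,

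$$
\ln\det B_I=\ell\langle\ln f_B\rangle+s^2\ln\mathcal L_{i_1i_2}+O(1). \tag{A8}
$$

## QRE in a Luttinger liquid

### Arbitrary blocks

Suppose first that $D_i\ge d_0$ on $I$. Choose $\lambda>0$ so that $\lambda f_B$ has amplitude $\mathcal A$. Apply Lemma 3 to $C$, then Lemma 2 to the pair $n+t$ and $\lambda f_B$, then Lemma 3 to $B$. With Eq. (A8), this gives

$$
\ln\det(C_I+t)=\ell\langle\ln(n+t)\rangle+s^2\ln\mathcal L_{i_1i_2}+O(1). \tag{A9}
$$

A general block is reduced to this case by deleting at most $2d_0$ sites at its ends. Each deletion divides the determinant by a Schur complement lying in $[t,C_{ii}+t]$, and changes $\ln\mathcal L_{i_1i_2}$ by $O(1)$. If fewer than two sites would remain, $\ell$ and $\ln\mathcal L_{i_1i_2}$ are bounded anyway.

So Eq. (A9) holds for all blocks, with error $O(1+|\ln t|)$. This error is integrable in $t$, and Eq. (3) gives Eq. (6).

### Convergence of the constant

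Now let $I$ be the whole chain, assume (L4), and fix $t>0$. We show that each bounded term above converges as $L\to\infty$.

*Entries of the inverse.* Let $f$ be regular and $v=A[f]^{-1}e_j$, with $j$ at a fixed distance from either end. Near the left end, $X_{ij}\to[4ij/(i+j)^2]^{\eta/2}$, which is strictly positive definite. If the $\xi_i$ are chosen by triangular factorization from that end, they converge.

We have $\langle\Xi v,f\,\Xi v\rangle=v_j\le1/\inf f$, so $\Xi v$ is bounded in $L^2(f\,dk)$. Any weak limit gives a finite-energy solution of the half-line equation $A[f]v=e_j$. The source term is absent if $j$ is near the other end.

This solution is unique. The image under $\Xi$ of a difference of two solutions is orthogonal in $L^2(f\,dk)$ to all of its truncations in position space. These truncations converge to it, because Fourier partial sums converge in $L^2(|k|^{-2s}dk)$ for $2s<1$ [15].

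Thus $v_i$ converges for each fixed $i$, and the same argument applies at the right end. The entries of $A[f]^{-1}$ and $W$ near the ends therefore converge.

*Traces.* The errors in Lemma 2 and the terms of $\operatorname{Tr}Y$ were bounded by convergent series independent of $L$. Each term of these series converges, by the previous step and (L4). In the sum over $G_r$ we also use that $\sum_i(1-X_{i,i+r})R_{i,i+r}$ is dominated by $\sum_ir^2/D_i^2$. The totals converge by dominated convergence.

*Higher orders.* Consider $\det_2(1+Y)=\det(1+Y)\,e^{-\operatorname{Tr}Y}$. This function is Lipschitz on sets of bounded Hilbert–Schmidt norm [16]. By the proof of Eq. (A3) with $d_0=1$, the cells with $p,p',\rho\le M$ approximate $Y$ in that norm as $M\to\infty$, uniformly in $L$.

For these cells, $\det_2$ depends only on finitely many entries of $R$ and $A[f]^{-1}$ near the ends. Hence $\det_2(1+Y)$ converges. Its limit is positive, since the bounds already proved show that its logarithm is bounded. This applies to both $C+t$ and $B$.

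*Reference matrix.* The errors in Eq. (A8) are also dominated sums of convergent terms, and $\ln\mathcal L_{1L}-2\ln L$ converges.

It follows that $\ln\det(C+t)-L\langle\ln(n+t)\rangle-2s^2\ln L$ converges for every $t>0$. It is $O(1+|\ln t|)$, so dominated convergence in Eq. (3) gives Eq. (7) with $b=2s^2$. This proves Theorem 1. ∎

## QRE for hard-core bosons

### Product formula

The Jordan–Wigner fermions fill the lowest $L/2$ standing waves. Wick's theorem gives [17], for $i<j$,

$$
C_{ij}=\tfrac12\big|\det(T_{k,k'+1})_{i\le k,k'<j}\big|,
$$

where $T_{kl}=2\langle c_k^\dagger c_l\rangle-\delta_{kl}$. The sign is fixed by the positivity of the ground-state amplitudes.

Summing over the occupied modes shows that $T_{kl}=0$ when $k-l$ is even. Otherwise,

$$
T_{kl}=\frac2\pi\left(\frac{\sin\frac\pi2(k-l)}{[k-l]}-\frac{\sin\frac\pi2(k+l)}{[k+l]}\right).
$$

For $k$ odd and $l$ even, this equals

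$$
T_{kl}=T_{lk}=\frac4\pi\,\frac{\sin\frac\pi2(k-l)\,\cos\frac{\pi k}{2\Lambda}\,[l]}{u(k)-u(l)}.
$$

The determinant thus splits into two Cauchy determinants, one for each parity of $k$, as it does on the ring [18]. Each is the product of its diagonal entries and of cross-ratios of $u(k),u(k+1),u(k'),u(k'+1)$. Writing the cross-ratios as integrals,

$$
\ln(2C_{ij})=\sum_{k=i}^{j-1}\ln T_{k,k+1}+\sum_{\substack{i\le k<k'<j\\k'-k\ \mathrm{even}}}\int_{k'}^{k'+1}\!dx\int_k^{k+1}\!dy\,\Big[\frac1{(x-y)^2}+\Omega\Big], \tag{A10}
$$

with $T_{k,k+1}=\frac2\pi\big(\frac1{[1]}-\frac{(-1)^k}{[2k+1]}\big)$.

### Bulk correlations

Far from the ends, Eq. (A10) reduces to the known result [18]

$$
\bar C_0=\frac12,\qquad\frac{\bar C_{r+1}}{\bar C_r}=p_{\lfloor r/2\rfloor},\qquad p_m=\frac2\pi\prod_{k=1}^m\frac{4k^2}{4k^2-1}=\frac{\Gamma(m+1)^2}{\Gamma(m+\frac12)\Gamma(m+\frac32)}.
$$

Stirling's series gives, for some constants $\alpha$ and $\alpha'$,

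$$
\bar C_r=\mathcal A\,r^{-1/2}\Big[1+\frac{\alpha+(-1)^r\alpha'}{r^2}+O(r^{-3})\Big].
$$

Hence $n(k)$ is a $C^2$ function plus singular terms proportional to $|k|^{-1/2}$, $|k|^{3/2}$ and $|k-\pi|^{3/2}$. This gives the upper bounds in (L1), and the bound on $\bar C_{r+1}-\bar C_r$ required in Lemma 4.

For the lower bound, note that $p_m$ increases to 1. So $\bar C_r$ is decreasing and convex. In terms of the Fejér kernels $\mathcal F_r\ge0$, with $\mathcal F_0=1$,

$$
n(k)=\sum_{r\ge0}(r+1)(\bar C_r-2\bar C_{r+1}+\bar C_{r+2})\,\mathcal F_r(k)\ge\frac12\Big(1-\frac2\pi\Big)^2.
$$

Together with the $|k|^{-1/2}$ singularity, this proves (L1) with $\eta=\frac12$.

### Boundary corrections

Let $\Omega_{kk'}$ be the integral of $\Omega$ over $[k,k+1]\times[k',k'+1]$. Subtract the bulk version of Eq. (A10), and write the parity constraint as $\frac12[1+(-1)^{k+k'}]$. Then

$$
\ln\frac{C_{ij}}{\bar C_{j-i}}=\frac14\iint_{[i,j]^2}\Omega+\sum_{k=i}^{j-1}y_k+\frac14\sum_{k,k'=i}^{j-1}(-1)^{k+k'}\Omega_{kk'},
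$$

where

$$
y_k=\ln\Big(\frac\pi2T_{k,k+1}\Big)-\frac12\Omega_{kk}=-\frac{(-1)^k}{[2k+1]}+O(D_k^{-2}).
$$

We treat the three terms in turn.

1. By Eq. (A7), the first term is exactly $\ln X_{ij}$ with $\eta=\frac12$.

2. The second term is $Z_j-Z_i$, where $Z_{k+1}-Z_k=y_k$ and $Z_{L/2}=0$. On each half of the chain, the leading part of $y_k$ alternates in sign with monotone magnitude. Hence $|Z_i|\lesssim1/D_i$.

3. Let $\Theta_{ij}$ be the oriented double sum of $(-1)^{k+k'}\Omega_{kk'}$, with $k$ running from $L/2$ to $i$ and $k'$ from $L/2$ to $j$, in the same convention as for $Z$. The third term is $\frac14(\Theta_{ii}+\Theta_{jj}-2\Theta_{ij})$. By Eq. (A7), $|\partial_x^\mu\partial_y^\nu\Omega|\lesssim D_x^{-1-\mu}D_y^{-1-\nu}$. Summation by parts in both indices then gives $|\Theta_{ij}|\lesssim1/(D_iD_j)$.

Thus $C$ has the form (A4), with $w_i=\Theta_{ii}/4$ and $e_{ij}=-\Theta_{ij}/2$. For fixed $i$ and $j$, every term of Eq. (A10) converges as $L\to\infty$, and reflection symmetry gives the same at the other end. Lemma 4 yields (L2)–(L4), which proves Theorem 2. ∎
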